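\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand\theenumi{(\roman{enumi})}
\renewcommand\labelenumi{\theenumi}

\newcommand{\scal}[2]{\langle{#1}\mid{#2}\rangle}
\newcommand{\HH}{\mathcal H}
\newcommand{\HHH}{\boldsymbol{\mathcal H}}
\newcommand{\RR}{\mathbb R}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bg}{\boldsymbol g}
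\newcommand{\bh}{\boldsymbol h}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\bq}{\boldsymbol q}
\newcommand{\br}{\boldsymbol r}
\newcommand{\bD}{\boldsymbol\Delta}
\DeclareMathOperator{\lmo}{LMO}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\minimize}{minimize}

\title{Optimal deterministic block activation\\
for the Frank-Wolfe algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how often each linear minimization oracle (LMO) must be
called to minimize a smooth convex function over a product of $m$
compact convex sets. We give a block-coordinate Frank-Wolfe (BCFW)
method that accepts any schedule in which component $i$ is activated
at least once every $K_i$ iterations. With singleton updates, its
primal gap after $T$ iterations is
$\mathcal O(\sum_i L_iD_i^2K_i/T)$ plus a term of order $T^{-2}$,
where $D_i$ is the diameter of component $i$ and $L_i$ is the
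smoothness constant of that component alone. No method, even a
randomized one, has a better leading term, and rates of this kind
appear to have been known only for random activation. The result
yields (I) cost-aware schedules whose total LMO cost is of optimal
order, and (II) the deterministic minimax error with $n$ calls per
LMO, which is
$\Theta\big(\sum_iL_iD_i^2/n+(\sum_i\sqrt{L_i}D_i)^2/n^2\big)$.
We also show where the savings end. If the components are coupled
through their sum in $\RR^d$, then every deterministic method needs
$\Omega(md/\log d)$ calls to reach inverse polynomial accuracy, so
full activation is optimal there up to logarithmic factors.
\end{abstract}

\noindent\textbf{Keywords:} conditional gradient, block-iterative
algorithm, Frank-Wolfe, oracle complexity, cyclic updates

\noindent\textbf{Mathematics Subject Classification:} 49M27, 65K05,
90C25, 90C60

\section{Introduction}
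\label{sec:1}

Let $C_1,\ldots,C_m$ be nonempty compact convex subsets of real
Hilbert spaces $\HH_1,\ldots,\HH_m$, and let $f$ be a smooth convex
function on $\HHH\coloneqq\bigoplus_{i=1}^m\HH_i$. We study the
problem
\begin{equation}
\label{e:p}
\minimize_{\bx\in C_1\times\cdots\times C_m} f(\bx).
\end{equation}
Frank-Wolfe methods access $C_i$ only through its \emph{linear
minimization oracle} $\lmo_i$, which returns a minimizer of a given
linear function over $C_i$. In structured prediction and in problems
with matrix constraints, these calls often dominate the running time,
and their cost may differ greatly between components.
Block-coordinate Frank-Wolfe (BCFW) methods therefore activate only a
block $I_t\subset\{1,\ldots,m\}$ of components at iteration $t$. The
question is how much this can save.

To describe what is known, let $D_i$ be the diameter of $C_i$, let
$D^2=\sum_iD_i^2$, let $L$ be the smoothness constant of $f$, and let
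$L_i$ be its smoothness constant in the $i$th component alone. The
classical algorithm has primal gap $\mathcal O(LD^2/n)$ after $n$
calls to each LMO \cite{Jagg13}. Lacoste-Julien et al.\ \cite{Laco13}
showed that, with the same total number of calls, uniformly random
activation has expected gap
\begin{equation}
\label{e:rand}
\mathcal O\Big(\frac{\sum_iL_iD_i^2+h_0}{n}\Big),
\end{equation}
where $h_0$ is the initial gap. Since $L$ can be $m$ times larger
than every $L_i$, this can save a factor of $m$. Later work treats
nonuniform sampling \cite{Osok16}, random parallel updates
\cite{Wang16}, and greedy selection \cite{Bomz24}.

Deterministic schedules have weaker guarantees. Convergence under
essentially cyclic activation goes back to \cite{Patr98}, and rates
for cyclic activation were proven in \cite{Beck15}. The closest work
to ours is that of Braun, Halbey, Pokutta, and Woodstock
\cite{Brau24}, whose framework has since been carried over to
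splitting methods \cite{Hars26}. They allow any blocks such that each
component is activated once every $K$ iterations, with the aim of
postponing expensive LMOs. Their worst-case bound for short-steps is
$2KLD^2/(n-1)$ after $nK$ iterations. This bound, like those of
\cite{Beck15}, involves the global constant $L$, and it does not
improve on the classical algorithm. The experiments in \cite{Brau24}
nevertheless favor reactivating cheap components, and the authors
conjecture that a better rate holds under further hypotheses. One
might suspect that determinism itself is the obstacle, since cyclic
coordinate descent can be $m^2$ times slower than its randomized
counterpart \cite{Sun21}.

We show that a modified BCFW method overcomes this obstacle with no
further hypotheses on the problem. We use the activation assumption
of \cite{Brau24}, with one constant for each component.

\begin{assumption}
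\label{a:1}
For every $i\in\{1,\ldots,m\}$ there is a positive integer $K_i$ such
that $i$ belongs to at least one of any $K_i$ consecutive blocks
$I_t$.
\end{assumption}

\noindent The blocks are otherwise arbitrary. They may be empty, and
they may be chosen adaptively or adversarially. Examples include
\begin{enumerate}
\item full activation ($K_i=1$) and cyclic activation ($K_i=m$);
\item sweeps in a new order each time ($K_i=2m-1$);
\item lazy activation, with $K_i=1$ for cheap LMOs and large $K_i$
for expensive ones.
\end{enumerate}

\subsection*{Contributions}

Our main result, Theorem~\ref{t:main}, concerns a single-loop method
with one gradient evaluation per iteration. Under
Assumption~\ref{a:1}, with singleton updates and one final full
activation, it guarantees
\begin{equation}
\label{e:intro}
f(\bx_T)-f^*\leq\frac{16}{T}\sum_{i=1}^mL_iD_i^2K_i
+\frac{20}{T^2}\sum_{i=1}^mLD_i^2K_i^2 .
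\end{equation}
For parallel updates the same bound holds, with $L_i$ measuring
smoothness along the activated blocks. In the leading term, each
component pays only for its own curvature, diameter, and delay. The
global constant $L$ enters only at order $T^{-2}$.

Second, we prove matching lower bounds. If a call to $\lmo_i$ costs
$c_i$, then the optimal total cost of accuracy $\varepsilon$ is
$\Theta\big((\sum_i\sqrt{c_iL_i}D_i)^2/\varepsilon\big)$, up to an
additive term independent of $\varepsilon$. A periodic schedule
attains it, and neither adaptivity nor randomness improves it. The
term of order $T^{-2}$ cannot be removed by a deterministic method.
For cyclic activation we attain both optimal terms with two partial
gradients per LMO call (Theorem~\ref{t:cyc}). As an illustration, let
$f(\bx)=\frac12\|\sum_i\bx^i-b\|^2$ and $D_i=1$, which is the kind of
coupling that occurs in structural SVM training. With $n$ calls per
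LMO, the classical bound is $\mathcal O(m^2/n)$ and the cyclic bound
of \cite{Brau24} is $\mathcal O(m^3/n)$. We show that the
deterministic minimax error is $\Theta(m/n+m^2/n^2)$.

Third, we prove a lower bound in fixed dimension. For the objective
just mentioned and sets $C_i\subset\RR^d$, Theorem~\ref{t:dim} shows
that deterministic methods need $\Omega(md/\log d)$ calls at inverse
polynomial accuracy, however large $m$ is. The usual resisting
oracles do not apply here, since the number of queries exceeds the
dimension.

Section~\ref{sec:bg} collects notation and standard facts, and
Section~\ref{sec:alg} states the method. The convergence rates are
proven in Section~\ref{sec:up} and the lower bounds in
Section~\ref{sec:low}.

\subsection{Notation, smoothness assumptions, and auxiliary results}
\label{sec:bg}

Set $I\coloneqq\{1,\ldots,m\}$ and $C\coloneqq C_1\times\cdots\times
C_m$. Upper indices denote components, and $\nabla^if$ is the $i$th
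partial gradient. From now on, $D_i>0$ is any upper bound on the
diameter of $C_i$. As in the convex analysis of \cite{Brau24}, the
function $f$ is convex and differentiable on all of $\HHH$. We fix a
solution $\bx_*$ of \eqref{e:p}, set $f^*\coloneqq f(\bx_*)$, and write
\[
B(\by,\bx)\coloneqq f(\by)-f(\bx)-\scal{\nabla f(\bx)}{\by-\bx}\geq0 .
\]
For positive numbers $(\lambda_i)_{i\in I}$, we call $f$
\emph{$(\lambda_i)$-smooth along} $J\subset I$ if
$B(\bx+\bh,\bx)\leq\frac12\sum_{i\in J}\lambda_i\|\bh^i\|^2$ for all
$\bx\in\HHH$ and all $\bh$ that vanish outside $J$. We say that $f$
has \emph{block constants} $(L_i)$ if it is $(L_i)$-smooth along every
singleton.

\begin{assumption}
\label{a:2}
The function $f$ is $(\beta_i)$-smooth along $I$, and it is
$(L_i)$-smooth along $I_t$ for every iteration $t$ except possibly the
last.
\end{assumption}

\noindent If $f$ is $L$-smooth, then $L_i=\beta_i=L$ is valid for every
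schedule. For singleton updates, one can keep $\beta_i=L$ and take
$(L_i)$ to be block constants. Block constants also provide valid
weights $\beta_i$ on their own.

\begin{lemma}
\label{l:beta}
Let $f$ have block constants $(L_i)$, and let $(\rho_i)_{i\in I}$ be
positive numbers with sum $1$. Then $f$ is $(L_i/\rho_i)$-smooth along
$I$.
\end{lemma}
\begin{proof}
By convexity of $B(\cdot,\bx)$, we have
$B(\bx+\bh,\bx)\leq\sum_i\rho_iB(\bx+\bh^i/\rho_i,\bx)
\leq\sum_iL_i\|\bh^i\|^2/(2\rho_i)$.
\end{proof}

The next fact is \cite[Theorem~2.1.5]{Nest04}, applied after rescaling
the $i$th component by $\sqrt{\beta_i}$.

\begin{fact}
\label{f:coco}
If $f$ is $(\beta_i)$-smooth along $I$ and
$\|\bg\|_*^2\coloneqq\sum_i\|\bg^i\|^2/\beta_i$, then
$\|\nabla f(\by)-\nabla f(\bx)\|_*^2\leq2B(\by,\bx)$ for all
$\bx,\by\in\HHH$.
\end{fact}

Given a starting point $\bx_0\in C$, let $Z_i\supset C_i$ be the closed
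ball with center $\bx_0^i$ and radius $D_i$. The projection $P_i$ onto
$Z_i$ is an explicit rescaling, and its nonexpansiveness gives the
following.

\begin{fact}
\label{f:proj}
Let $x,z\in Z_i$, let $h\in\HH_i$, and set $z^+=P_i(z+h)$. Then
$\|z^+-z\|\leq\|h\|$ and
$2\scal{h}{x-z}\leq\|z-x\|^2-\|z^+-x\|^2+\|h\|^2$.
\end{fact}

\subsection{BCFW with placeholders}
\label{sec:alg}

In Algorithm~\ref{alg:1}, $\ell_t^i$ is the last iteration up to $t$ at
which component $i$ was activated, and
\begin{equation}
\label{e:w}
w_t^i\coloneqq t^2-(\ell_t^i)^2 .
\end{equation}
The method does not use the constants $L_i$, and the stopping time $T$
need not be fixed in advance.

\begin{algorithm}[ht]
\caption{BCFW with placeholders}
\label{alg:1}
\begin{algorithmic}[1]
\REQUIRE Gradient $\nabla f$, point $\bx_0\in C$, oracles
$(\lmo_i)_{i\in I}$, constants $(\beta_i,K_i,D_i)_{i\in I}$
\STATE $\bz_1\leftarrow\bx_0$,\quad $\bg_0\leftarrow0$,\quad
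$\ell_0^i\leftarrow0$ and $\eta_i\leftarrow24\beta_iK_i^2$ for all
$i\in I$
\FOR{$t=1$ \textbf{to} $T$}
\STATE Choose a block $I_t\subset I$, with $I_T=I$
\STATE $\gamma_t^i\leftarrow1-(\ell_{t-1}^i/t)^2$ and
$\bp_t^i\leftarrow\bx_{t-1}^i+\gamma_t^i(\bz_t^i-\bx_{t-1}^i)$ for all
$i\in I$
\STATE $\bg_t\leftarrow\nabla f(\bp_t)$
\STATE\label{line:z} $\bz_{t+1}^i\leftarrow
P_i\big(\bz_t^i+w_{t-1}^i(\bg_t^i-\bg_{t-1}^i)/\eta_i\big)$ for all
$i\in I$
\FOR{$i\in I_t$}
\STATE $\bv_t^i\leftarrow\lmo_i(\bg_t^i)$
\STATE $\bx_t^i\leftarrow\bx_{t-1}^i+\gamma_t^i(\bv_t^i-\bx_{t-1}^i)$
and $\ell_t^i\leftarrow t$
\ENDFOR
\STATE $\bx_t^i\leftarrow\bx_{t-1}^i$ and
$\ell_t^i\leftarrow\ell_{t-1}^i$ for all $i\notin I_t$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{remark}[Interpretation of the placeholders]
With full activation, $t^2\bx_t=\sum_{k\leq t}(2k-1)\bv_k$. An idle
component falls behind in this sum by the weight $w_t^i$, and its next
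LMO answer receives all of the missing weight. Until then, the
placeholder $\bz_t^i$ carries that weight when the gradient is
evaluated. The ideal placeholder would be $\bx_*^i$, and
Lemma~\ref{l:prog} shows that the loss from using $\bz_t^i$ instead is
linear in $\bz_t^i$. Line~\ref{line:z} is online gradient descent
\cite{Zink03} on this loss.
\end{remark}

\begin{remark}[Related techniques]
Evaluating gradients at an auxiliary average is familiar from
accelerated methods \cite{Nest04} and from primal averaging for
Frank-Wolfe \cite{Lan13}. Gradient differences are used to correct
cyclic proximal methods in \cite{Lin23}. Absorbing such differences
with Fact~\ref{f:coco} follows \cite{Brau24}. Conditional gradient
sliding \cite{Lan16}, run separately on each component, would also
call the LMOs unequally often. However, it works with $L$ in place of
$L_i$, and it calls every LMO in every outer iteration.
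\end{remark}

\section{Convergence rates}
\label{sec:up}

Section~\ref{sec:any} analyzes Algorithm~\ref{alg:1} and derives
cost-aware schedules. Section~\ref{sec:cyc} gives a variant for cyclic
activation that needs only partial gradients.

\subsection{Analysis for arbitrary activation}
\label{sec:any}

For $1\leq t\leq T$, let
$\tau_t\coloneqq f(\bp_t)+\scal{\bg_t}{\cdot-\bp_t}$ be the tangent of
$f$ at $\bp_t$. We fill the missing weight in two ways, with the
solution and with the placeholders:
\begin{equation}
\label{e:yq}
t^2\by_t^i\coloneqq(\ell_t^i)^2\bx_t^i+w_t^i\bx_*^i,
\qquad
t^2\bq_t^i\coloneqq(\ell_t^i)^2\bx_t^i+w_t^i\bz_t^i .
\end{equation}
Our potential is $\Psi_t\coloneqq t^2(\tau_t(\by_t)-f^*)$, and we
abbreviate $\bD_t\coloneqq\bg_{t+1}-\bg_t$.

\begin{lemma}[Progress bound]
\label{l:prog}
Let $f$ be convex and $(\beta_i)$-smooth along $I$. In the setting of
Algorithm~\ref{alg:1}, we have $\Psi_1\leq0$ and, for $1\leq t<T$,
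\begin{equation}
\label{e:prog}
\Psi_{t+1}\leq\Psi_t+2t^2B(\bq_t,\bp_t)-\frac{t^2}{4}\|\bD_t\|_*^2
+\sum_{i\in I}w_t^i\scal{\bD_t^i}{\bx_*^i-\bz_t^i}.
\end{equation}
\end{lemma}
\begin{proof}
Set $\by_0=\bx_0$ and let $1\leq t\leq T$. By \eqref{e:w},
\eqref{e:yq}, and the update of $\bx_t^i$,
\[
t^2\by_t^i=(t-1)^2\by_{t-1}^i+(2t-1)\bx_*^i+
\begin{cases}
t^2\gamma_t^i(\bv_t^i-\bx_*^i)&\text{if }i\in I_t,\\
0&\text{otherwise.}
\end{cases}
\]
The function $\tau_t$ is affine, convexity gives
$\tau_t(\bx_*)\leq f^*$, and optimality of the LMO gives
$\scal{\bg_t^i}{\bv_t^i-\bx_*^i}\leq0$. Therefore
\begin{equation}
\label{e:step}
\Psi_t\leq(t-1)^2\big(\tau_t(\by_{t-1})-f^*\big).
\end{equation}
In particular $\Psi_1\leq0$. For $t<T$, applying \eqref{e:step} at
$t+1$ gives
$\Psi_{t+1}-\Psi_t\leq t^2(\tau_{t+1}(\by_t)-\tau_t(\by_t))$. We compare
the two tangents at $\bq_t$:
\[
\tau_{t+1}(\by_t)-\tau_t(\by_t)
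=B(\bq_t,\bp_t)-B(\bq_t,\bp_{t+1})+\scal{\bD_t}{\by_t-\bq_t}.
\]
By Fact~\ref{f:coco},
\[
\|\bD_t\|_*^2\leq2\|\bg_{t+1}-\nabla f(\bq_t)\|_*^2
+2\|\nabla f(\bq_t)-\bg_t\|_*^2
\leq4B(\bq_t,\bp_{t+1})+4B(\bq_t,\bp_t).
\]
Hence $B(\bq_t,\bp_t)-B(\bq_t,\bp_{t+1})\leq
2B(\bq_t,\bp_t)-\|\bD_t\|_*^2/4$. Since
$t^2(\by_t^i-\bq_t^i)=w_t^i(\bx_*^i-\bz_t^i)$ by \eqref{e:yq}, we obtain
\eqref{e:prog}.
\end{proof}

The next lemma shows that the last two terms of \eqref{e:prog} have a
sum that is bounded independently of $T$.

\begin{lemma}[Loss of the placeholders]
\label{l:reg}
In the setting of Algorithm~\ref{alg:1}, suppose that
Assumption~\ref{a:1} holds. Then, for every $i\in I$,
\[
\sum_{t=1}^{T-1}w_t^i\scal{\bD_t^i}{\bx_*^i-\bz_t^i}
\leq12\beta_iK_i^2D_i^2+\sum_{t=1}^{T-1}\frac{t^2\|\bD_t^i\|^2}{4\beta_i}.
\]
\end{lemma}
\begin{proof}
Set $h_t=w_t^i\bD_t^i/\eta_i$ for $0\leq t<T$. Then
$\bz_{t+2}^i=P_i(\bz_{t+1}^i+h_t)$, $h_0=0$, and $\bz_2^i=\bx_0^i$. For
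$t\geq1$, Fact~\ref{f:proj} gives
\begin{align*}
2\scal{h_t}{\bx_*^i-\bz_t^i}
&=2\scal{h_t}{\bx_*^i-\bz_{t+1}^i}+2\scal{h_t}{\bz_{t+1}^i-\bz_t^i}\\
&\leq\|\bz_{t+1}^i-\bx_*^i\|^2-\|\bz_{t+2}^i-\bx_*^i\|^2
+2\|h_t\|^2+\|h_{t-1}\|^2 .
\end{align*}
After summing and multiplying by $\eta_i/2$, the left-hand side of the
claim is at most
$\eta_iD_i^2/2+\frac32\eta_i\sum_{t=1}^{T-1}\|h_t\|^2$. By
Assumption~\ref{a:1}, $w_t^i\leq2t(t-\ell_t^i)\leq2tK_i$. Since
$\eta_i=24\beta_iK_i^2$, it follows that
$\frac32\eta_i\|h_t\|^2\leq t^2\|\bD_t^i\|^2/(4\beta_i)$.
\end{proof}

\begin{theorem}
\label{t:main}
Let $C$ be a product of $m$ nonempty compact convex sets with diameters
at most $(D_i)_{i\in I}$, and let $f\colon\HHH\to\RR$ be convex. In the
setting of Algorithm~\ref{alg:1}, suppose that Assumptions~\ref{a:1}
and~\ref{a:2} hold. Then $\bx_T\in C$ and
\begin{equation}
\label{e:main}
f(\bx_T)-f^*\leq\frac{16}{T}\sum_{i\in I}L_iD_i^2K_i
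+\frac{20}{T^2}\sum_{i\in I}\beta_iD_i^2K_i^2 .
\end{equation}
\end{theorem}
\begin{proof}
Feasibility follows from $\gamma_t^i\in[0,1]$. The vector $\bq_t-\bp_t$
vanishes outside $I_t$, and for $i\in I_t$ its $i$th component is
$\gamma_t^i(\bv_t^i-\bz_t^i)$. Since
$t\gamma_t^i\leq2(t-\ell_{t-1}^i)$ and $\bv_t^i,\bz_t^i\in Z_i$,
\begin{equation}
\label{e:jump}
(\forall i\in I_t)\quad
t^2\|\bq_t^i-\bp_t^i\|^2\leq16D_i^2(t-\ell_{t-1}^i)^2 .
\end{equation}
The waiting times $t-\ell_{t-1}^i$ at the activations of $i$ are at
most $K_i$, and their sum is at most $T$. Smoothness along the blocks
$I_t$ therefore yields
\[
\sum_{t=1}^{T-1}2t^2B(\bq_t,\bp_t)\leq16T\sum_{i\in I}L_iD_i^2K_i .
\]
Summing \eqref{e:prog} and using Lemma~\ref{l:reg}, we find
\[
\Psi_T\leq16T\sum_{i\in I}L_iD_i^2K_i+12\sum_{i\in I}\beta_iD_i^2K_i^2 .
\]
Finally, $I_T=I$ implies $\by_T=\bq_T=\bx_T$, so
$T^2(f(\bx_T)-f^*)=\Psi_T+T^2B(\bq_T,\bp_T)$. By \eqref{e:jump} and
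smoothness along $I$, the last term is at most
$8\sum_i\beta_iD_i^2K_i^2$.
\end{proof}

\begin{example}[Lazy activation]
The intersection problem of \cite[Section~4.1]{Brau24} has $L=2$ and
two sets of $\nu\times\nu$ matrices: a cube of diameter $\nu+1$,
activated at every iteration, and a spectraplex of diameter $\sqrt2$,
activated every $q$ iterations. The worst-case bound of \cite{Brau24}
is of order $q^2\nu^2/T$. For $T\geq q$, Theorem~\ref{t:main} gives
$72((\nu+1)^2+2q)/T$. Thus Algorithm~\ref{alg:1} can call the expensive
LMO only once every $\nu^2$ iterations and keep the order of the
per-iteration guarantee of full activation.
\end{example}

Theorem~\ref{t:main} lets us prescribe a separate budget for each LMO.

\begin{corollary}
\label{c:budget}
Let $f$ be convex with block constants $(L_i)$ and $(\beta_i)$-smooth
along $I$, and let $N_i\geq2$ be integers. There is a schedule,
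depending only on $(N_i)_{i\in I}$, for which Algorithm~\ref{alg:1}
calls each $\lmo_i$ at most $N_i$ times and
\begin{equation}
\label{e:budget}
f(\bx_T)-f^*\leq64\sum_{i\in I}\frac{L_iD_i^2}{N_i}
+320\sum_{i\in I}\frac{\beta_iD_i^2}{N_i^2}.
\end{equation}
There are always valid weights $(\beta_i)$ for which the last sum
equals $(\sum_i\sqrt{L_i}D_i/N_i)^2$.
\end{corollary}
\begin{proof}
Set $N=\max_iN_i$, $T=mN$, and
$K_i=m\lceil N/(N_i-1)\rceil\leq4T/N_i$. For $t<T$, activate $i$
exactly when $t\equiv i\pmod{K_i}$. Since $m$ divides every $K_i$, these
blocks have at most one element. Component $i$ is activated at most
$\lceil T/K_i\rceil+1\leq N_i$ times, and \eqref{e:budget} follows from
\eqref{e:main}. For the last claim, apply Lemma~\ref{l:beta} with
$\rho_i$ proportional to $\sqrt{L_i}D_i/N_i$.
\end{proof}

\begin{corollary}[Cost-aware activation]
\label{c:cost}
In the setting of Corollary~\ref{c:budget}, assume $L_i\leq\beta_i$,
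let a call to $\lmo_i$ cost $c_i>0$, and set
$\Lambda=\sum_i\sqrt{c_iL_i}D_i$. For every $\varepsilon>0$,
Algorithm~\ref{alg:1} with a suitable schedule reaches primal gap at
most $\varepsilon$ at total LMO cost at most
$224\Lambda^2/\varepsilon+3\sum_ic_i\beta_i/L_i$.
\end{corollary}
\begin{proof}
Take $N_i=\big\lceil\max\{2\beta_i/L_i,\
224\Lambda\sqrt{L_i/c_i}\,D_i/\varepsilon\}\big\rceil$. Then
\eqref{e:budget} is at most $224\sum_iL_iD_i^2/N_i\leq\varepsilon$, and
$\sum_ic_iN_i$ satisfies the stated bound.
\end{proof}

\subsection{Cyclic activation with partial gradients}
\label{sec:cyc}

Algorithm~\ref{alg:1} evaluates a full gradient at every iteration,
whereas randomized BCFW needs only a partial one. If every component is
activated once per sweep, this overhead can be avoided.
Algorithm~\ref{alg:2} updates each placeholder once per sweep and uses
two partial gradients per LMO call.

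\begin{algorithm}[ht]
\caption{Cyclic BCFW with placeholders}
\label{alg:2}
\begin{algorithmic}[1]
\REQUIRE Partial gradients of $f$, point $\bx_0\in C$, oracles
$(\lmo_i)_{i\in I}$, constants $(L_i,D_i)_{i\in I}$
\STATE $\bz_1\leftarrow\bx_0$ and
$\rho_i\leftarrow\sqrt{L_i}D_i/\sum_j\sqrt{L_j}D_j$ for all $i\in I$
\FOR{$n=1,2,\ldots$}
\STATE $\gamma\leftarrow(2n-1)/n^2$,\quad
$\by\leftarrow\bx_{n-1}+\gamma(\bz_n-\bx_{n-1})$,\quad
$\bp\leftarrow\by$,\quad $\omega\leftarrow2$
\FOR{$i\in I$, in any order}
\STATE $\omega\leftarrow\omega-\rho_i$
\STATE $\br^i\leftarrow\omega\,(\nabla^if(\bp)-\nabla^if(\by))$
\STATE $\bv^i\leftarrow\lmo_i(\nabla^if(\by)+\br^i)$
\STATE $\bp^i\leftarrow\bx_{n-1}^i+\gamma(\bv^i-\bx_{n-1}^i)$
\STATE $\bz_{n+1}^i\leftarrow
P_i\big(\bz_n^i+(2n-1)\rho_i\br^i/(16L_i)\big)$
\ENDFOR
\STATE $\bx_n\leftarrow\bp$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}
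\label{t:cyc}
Let $C$ be a product of $m$ nonempty compact convex sets with diameters
at most $(D_i)_{i\in I}$, and let $f\colon\HHH\to\RR$ be convex with
block constants $(L_i)$. In the setting of Algorithm~\ref{alg:2}, for
every choice of orders and every $n\geq1$, we have $\bx_n\in C$ and
\[
f(\bx_n)-f^*\leq\frac{16}{n}\sum_{i\in I}L_iD_i^2
+\frac{8}{n^2}\Big(\sum_{i\in I}\sqrt{L_i}D_i\Big)^2 .
\]
\end{theorem}
\begin{proof}
Feasibility follows from $\bx_n=(1-\gamma)\bx_{n-1}+\gamma\bv$. Fix a
sweep $n$ and number the components in the order in which they are
visited. Let $\omega_i$ and $b_i$ be the values of $\omega$ and
$B(\bp,\by)$ after the $i$th visit, so that $b_0=0$,
$b_m=B(\bx_n,\by)$, and $1=\omega_m\leq\omega_i\leq2$.

The function $B(\cdot,\by)$ has gradient $\nabla f-\nabla f(\by)$ and
block constants $(L_i)$. The $i$th visit changes $\bp^i$ by
$\gamma(\bv^i-\bz_n^i)$, so
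\begin{equation}
\label{e:c1}
\omega_i(b_i-b_{i-1})\leq\gamma\scal{\br^i}{\bv^i-\bz_n^i}
+4\gamma^2L_iD_i^2 .
\end{equation}
Just before that visit, a partial gradient step of size $1/L_i$ would
decrease $B(\cdot,\by)$ by at least $\|\br^i\|^2/(2\omega_i^2L_i)$. Since
$B\geq0$, this shows
\begin{equation}
\label{e:c2}
\|\br^i\|^2\leq8L_ib_{i-1}.
\end{equation}
Summation by parts gives
$\sum_i\omega_i(b_i-b_{i-1})=b_m+\sum_i\rho_ib_{i-1}$. Together with
\eqref{e:c1} and the identity
$f(\bx_n)=f(\by)+\gamma\scal{\nabla f(\by)}{\bv-\bz_n}+b_m$, this yields
\[
f(\bx_n)\leq f(\by)+\gamma\scal{\nabla f(\by)+\br}{\bv-\bz_n}
+4\gamma^2\sum_{i\in I}L_iD_i^2-\sum_{i\in I}\rho_ib_{i-1}.
\]
By optimality of the LMOs, we may replace $\bv$ by $\bx_*$. As
$\by+\gamma(\bx_*-\bz_n)=(1-\gamma)\bx_{n-1}+\gamma\bx_*$, convexity
gives $f(\by)+\gamma\scal{\nabla f(\by)}{\bx_*-\bz_n}\leq
(1-\gamma)f(\bx_{n-1})+\gamma f^*$. Since $n\gamma\leq2$, the quantity
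$E_n\coloneqq n^2(f(\bx_n)-f^*)$ therefore satisfies
\begin{equation}
\label{e:c3}
E_n\leq E_{n-1}+16\sum_{i\in I}L_iD_i^2
+\sum_{i\in I}\Big((2n-1)\scal{\br^i}{\bx_*^i-\bz_n^i}
-n^2\rho_ib_{i-1}\Big).
\end{equation}
By Fact~\ref{f:proj},
\[
(2n-1)\scal{\br^i}{\bx_*^i-\bz_n^i}\leq\frac{8L_i}{\rho_i}
\big(\|\bz_n^i-\bx_*^i\|^2-\|\bz_{n+1}^i-\bx_*^i\|^2\big)
+\frac{(2n-1)^2\rho_i}{32L_i}\|\br^i\|^2,
\]
and the last term is at most $n^2\rho_ib_{i-1}$ by \eqref{e:c2}.
Telescoping \eqref{e:c3} from $E_0=0$ gives
$E_n\leq16n\sum_iL_iD_i^2+8\sum_iL_iD_i^2/\rho_i$. By the choice of
$\rho_i$, this is the claim.
\end{proof}

\section{Lower bounds}
\label{sec:low}

In this section, an \emph{algorithm} is given the whole function $f$, a
point $\bx_0\in C$, and the bounds $D_i$. It learns about the sets only
through LMO calls, whose components and linear objectives
(\emph{queries}) it chooses adaptively. On every instance it must
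return a feasible point $\widehat\bx$, with probability one if it is
randomized. An instance includes the tie-breaking rules of its LMOs.

All proofs use the following observation. If two instances give a
deterministic algorithm the same input and the same answers, then its
output is feasible for both.

\subsection{Dimension-free bounds}

The leading term is optimal by a product version of the classical
simplex example \cite{Jagg13,Lan13}.

\begin{proposition}
\label{p:first}
Let $L_i,D_i>0$ and let $N$ be a positive integer. There is an instance
with $f(\bx)=\frac12\sum_iL_i\|\bx^i\|^2$ and diameters $D_i$ on which
every possibly randomized algorithm with at most $N$ LMO calls
satisfies, almost surely,
\[
f(\widehat\bx)-f^*\geq\sum_{i\in I}\frac{L_iD_i^2}{8(N_i+1)},
\]
where $N_i$ is the number of calls that it made to $\lmo_i$.
\end{proposition}
\begin{proof}
Let $C_i$ be the standard simplex in $\RR^{2(N+1)}$, scaled by
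$D_i/\sqrt2$. Let $\bx_0^i$ be a vertex, and let $\lmo_i$ return the
minimizing vertex of least index. Replacing each $C_i$ by the face
spanned by $\bx_0^i$ and the returned vertices changes no answer. There
are finitely many products of faces, so almost surely each
$\widehat\bx^i$ lies in that face. Hence
$\|\widehat\bx^i\|^2\geq D_i^2/(2(N_i+1))$, whereas the minimum over
$C_i$ is $D_i^2/(4(N+1))\leq D_i^2/(4(N_i+1))$.
\end{proof}

By the Cauchy-Schwarz inequality,
$\Lambda^2\leq\big(\sum_ic_i(N_i+1)\big)\big(\sum_iL_iD_i^2/(N_i+1)\big)$.
So accuracy $\varepsilon$ requires a worst-case cost of at least
$\Lambda^2/(8\varepsilon)-\sum_ic_i$, which matches
Corollary~\ref{c:cost}.

The remaining constructions use zonotopes $\sum_u[-1,1]u$, where $u$
runs over finitely many \emph{generators}, together with $\bx_0=0$ and
the oracle
\[
\lmo(q)=-\sum_u\sign\big(\scal{q}{u}\big)\,u,\qquad\sign(0)=0 .
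\]
We start with no generators and add them while the algorithm runs. If a
generator added to $C_i$ is orthogonal to all queries that $\lmo_i$ has
answered, then those answers remain valid. The next proof adapts the
resisting oracle of Woodworth and Srebro for finite sums \cite{Wood16}.

\begin{theorem}
\label{t:second}
Let $L_i,D_i>0$, let $N_i$ be positive integers, let $\mathcal J$ be a
partition of $I$, and set $N_J=\max_{i\in J}N_i$. For every
deterministic algorithm that calls each $\lmo_i$ at most $N_i$ times,
there is an instance with diameters at most $D_i$ and a convex
quadratic $f$ with block constants $(L_i)$ such that
\[
f(\widehat\bx)-f^*\geq\frac1{512}\sum_{J\in\mathcal J}
\frac{1}{N_J^2}\Big(\sum_{i\in J}\sqrt{L_i}D_i\Big)^2 .
\]
\end{theorem}
\begin{proof}
We run a separate construction for each $J\in\mathcal J$ and add the
objectives, so it suffices to treat $\mathcal J=\{I\}$. After rescaling
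the components, we may assume $L_i=1$. Call $D_i$ the weight of
component $i$, and set $\sigma=\sum_iD_i$, $N=N_I$, $k=2N$, and
$\mu=\sigma/(8\sqrt k)$. Let $\HH_i=\RR^{mN+k}$, fix a unit vector
$a_1$, and set $f(\bx)=\frac12\|\sum_i\bx^i-\mu a_1\|^2$.

Divide the run into rounds. A round is closed by the call that makes
the total weight of the distinct components called in it exceed
$\sigma/2$. Fewer than $2N$ rounds are closed, so the algorithm stops
in some round $R\leq k$. Before answering the call that closes round
$j$, choose a unit vector $a_{j+1}$ orthogonal to $a_1,\ldots,a_j$ and
to all queries so far, including the current one. To every component
$i$ with no answered call in round $j$, add the generator
\[
\frac{D_i}{4\sqrt k}\,(a_j-a_{j+1}).
\]
These components have total weight at least $\sigma/2$. Their answered
queries were made before round $j$, so they are orthogonal to $a_j$ and
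$a_{j+1}$.

Let $C^-$ be the product obtained when the algorithm stops. Form $C^+$
by also adding the generator $D_ia_R/(4\sqrt k)$ to every component not
called in round $R$. Both products are consistent with all answers. In
both, a point of the $i$th set has norm at most
$2\sqrt k\cdot D_i/(4\sqrt k)$, so the diameter bounds hold.

The vector $a_1+\cdots+a_R$ is orthogonal to all generators of $C^-$.
Since $\widehat\bx\in C^-$, this gives
$f(\widehat\bx)\geq\mu^2/(2k)=\sigma^2/(512N^2)$. In $C^+$, the
generators of round $j<R$ can be combined into $\mu(a_j-a_{j+1})$, and
those of round $R$ into $\mu a_R$. These vectors sum to $\mu a_1$, so
$f^*=0$ on $C^+$.
\end{proof}

\begin{corollary}[Minimax error]
\label{c:minimax}
Let $N_i\geq2$, and let $\mathcal E$ be the best worst-case primal gap,
over all dimensions and all sets with diameters at most $D_i$, of a
deterministic algorithm that calls each $\lmo_i$ at most $N_i$ times.
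The following hold with absolute constants.
\begin{enumerate}
\item For convex $L$-smooth objectives,
$\mathcal E=\Theta\big(L\sum_iD_i^2/N_i\big)$.
\item For convex objectives with block constants $(L_i)$, let $S$ be
the number of distinct values of $\lfloor\log_2N_i\rfloor$. Then
\[
\sum_{i\in I}\frac{L_iD_i^2}{N_i}
+\frac1S\Big(\sum_{i\in I}\frac{\sqrt{L_i}D_i}{N_i}\Big)^2
\lesssim\mathcal E\lesssim
\sum_{i\in I}\frac{L_iD_i^2}{N_i}
+\Big(\sum_{i\in I}\frac{\sqrt{L_i}D_i}{N_i}\Big)^2 .
\]
In particular, both terms of Theorem~\ref{t:cyc} are optimal.
\end{enumerate}
\end{corollary}
\begin{proof}
The upper bounds are Corollary~\ref{c:budget}, with $L_i=\beta_i=L$ in
(i). The lower bounds follow from Proposition~\ref{p:first} and from
Theorem~\ref{t:second}, where we partition $I$ by the value of
$\lfloor\log_2N_i\rfloor$ and apply the Cauchy-Schwarz inequality.
\end{proof}

\subsection{High accuracy in fixed dimension}

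The proof of Theorem~\ref{t:second} chooses $a_{j+1}$ orthogonal to all
earlier queries. This is impossible once the queries span the space.
The following lemma is a substitute. It provides a large subspace whose
vectors can be split, up to a small error, among a few components from
\emph{any} half of $I$, with each piece orthogonal to the queries of
its own component. The proof uses a truncated version of the change of
metric of Barthe and Forster \cite{Bart98,Fors02}, followed by the
contraction argument for the Kaczmarz method \cite{Stro09}.

\begin{lemma}
\label{l:split}
Let $Q_1,\ldots,Q_m$ be subspaces of $\RR^d$ with average dimension
$\kappa$, and let $s$ be a positive integer. There is a subspace $G$ of
codimension at most $4\kappa$ with the following property. For every
unit vector $a\in G$ and every $J\subset I$ with $|J|\geq m/2$, there
are $i_1,\ldots,i_s\in J$ and $y_r\in Q_{i_r}^\perp$ such that
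\[
\|y_r\|\leq1\quad(1\leq r\leq s)
\qquad\text{and}\qquad
\Big\|a-\sum_{r=1}^sy_r\Big\|\leq2^{1-s/2}.
\]
\end{lemma}
\begin{proof}
Set $\delta=2^{-s}/s^2$, and let the columns of $U_i$ be a basis of
$Q_i$. Among symmetric matrices with
$\delta\,\mathrm{Id}\preceq X\preceq\mathrm{Id}$, let $X$ minimize
\[
\Phi(X)=\frac1m\sum_{i\in I}\log\det(U_i^\top XU_i)-\frac14\log\det X,
\]
where an empty determinant equals $1$. Let $\Pi_i$ be the orthogonal
projector onto $X^{1/2}Q_i$, and set $M=\frac1m\sum_i\Pi_i$. Then
$\nabla\Phi(X)=X^{-1/2}(M-\frac14\mathrm{Id})X^{-1/2}$.

Let $G=\ker(X-\mathrm{Id})$ and $Y=\ker(X-\delta\,\mathrm{Id})$, which
are orthogonal. The constraints on $X$ are convex and strictly
feasible. The first-order optimality conditions therefore give
$\nabla\Phi(X)=S_Y-S_G$, where $S_Y,S_G\succeq0$ have ranges in $Y$ and
$G$, respectively. Hence $M-\frac14\mathrm{Id}=\delta S_Y-S_G$, and so
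\begin{equation}
\label{e:M}
\scal{b}{Mb}\geq\tfrac14\|b\|^2\quad(b\in G^\perp),
\qquad
\scal{b}{Mb}\leq\tfrac14\|b\|^2\quad(b\in Y^\perp).
\end{equation}
Since $M\succeq0$ has trace $\kappa$, the first inequality gives
$\dim G^\perp\leq4\kappa$.

Now fix $a$ and $J$, and set $b_0=a\in Y^\perp$. Given
$b_{r-1}\in Y^\perp$, the second inequality of \eqref{e:M} and
$|J|\geq m/2$ provide $i_r\in J$ with
$\|\Pi_{i_r}b_{r-1}\|^2\leq\|b_{r-1}\|^2/2$. Write
$\Pi_{i_r}b_{r-1}=b_r+e_r$ with $b_r\in Y^\perp$ and $e_r\in Y$, and set
$y_r=X^{1/2}(b_{r-1}-\Pi_{i_r}b_{r-1})$. Then $y_r\in Q_{i_r}^\perp$,
$\|y_r\|\leq1$, $\|e_r\|\leq1$, $\|b_r\|\leq2^{-r/2}$, and
\[
X^{1/2}b_{r-1}=y_r+X^{1/2}b_r+\sqrt\delta\,e_r .
\]
Since $X^{1/2}b_0=a$, summing over $r$ gives
$\|a-\sum_ry_r\|\leq2^{-s/2}+s\sqrt\delta=2^{1-s/2}$.
\end{proof}

\begin{theorem}
\label{t:dim}
Let $m\geq1$, let $s=\lceil4\log_2d\rceil+2$, and suppose that
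$k\coloneqq\lfloor d/(6s)\rfloor\geq1$. Let $\HH_i=\RR^d$ and
$f(\bx)=\frac12\|\sum_i\bx^i-b\|^2$, where $\|b\|=d^{-3}$. For every
deterministic algorithm with at most $mk/4$ LMO calls in total, there
are sets of diameter at most $1$ for which
$f(\widehat\bx)-f^*\geq d^{-7}/4$.
\end{theorem}
\begin{proof}
We scale by $d^3$. Then $b$ becomes a unit vector $a_1$, the diameters
may be up to $d^3$, and we must prove a gap of $1/(4d)$.

\emph{Construction.} A round is closed by the call that makes the
number of distinct components called in it exceed $m/4$. Thus the
algorithm stops in some round $R\leq k$. Let $Q_i^j$ be the span of the
queries to $\lmo_i$ before round $j$, and let $G_j$ be the subspace that
Lemma~\ref{l:split} assigns to $(Q_i^j)_{i\in I}$. The average dimension
of these spans is at most $k/4$. Hence $G_j$ has codimension at most
$k$, and $G_1=\RR^d$. We maintain a unit vector $a_j\in G_j$.

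Suppose that the call closing round $j$ has been made but not yet
answered, or that the algorithm stops in round $j$. At most $m/4$
components have an answered call in this round, and at most $m/4$ have
$\dim Q_i^j>k$. Lemma~\ref{l:split}, applied to the other components,
gives indices $i_1,\ldots,i_s$ and vectors $y_r\perp Q_{i_r}^j$ with
\begin{equation}
\label{e:res}
\|y_r\|\leq1,\qquad\Big\|a_j-\sum_{r=1}^sy_r\Big\|\leq d^{-2}.
\end{equation}

If the round is being closed, let $V_j$ be the span of
$a_1,\ldots,a_j$, of $y_1,\ldots,y_s$, and of the vectors $y_r,\xi_r$
from earlier rounds. Then $\dim V_j\leq2sk$, so the subspace
\[
G_{j+1}\cap\big(V_j+Q_{i_1}^j+\cdots+Q_{i_s}^j\big)^\perp
\]
has dimension at least $d-4sk\geq s$. Choose orthonormal vectors
$\xi_1,\ldots,\xi_{s-1},a_{j+1}$ in it. Set $\zeta_0=0$,
$\zeta_r=d^2\xi_r$ for $0<r<s$, and $\zeta_s=-a_{j+1}$. For
$1\leq r\leq s$, add the generator
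\[
u_r=y_r+\zeta_r-\zeta_{r-1}
\]
to component $i_r$, and then answer the closing call. Since
$u_r\perp Q_{i_r}^j$, the earlier answers remain valid.

When the algorithm stops, let $C^-$ be the current product. Form $C^+$
by adding each $y_r$ of round $R$ as a generator to component $i_r$.
Both products are consistent with all answers, so
$\widehat\bx\in C^-$. There are at most $sk\leq d/6$ generators, each of
norm at most $3d^2$, so all diameters are at most $d^3$.

\emph{The optimum on $C^+$.} The generators of a round $j<R$ sum to
$\sum_ry_r-a_{j+1}$. By \eqref{e:res} and telescoping, the sum of all
generators of $C^+$ is within distance $kd^{-2}\leq1/d$ of $a_1$. Hence
$f^*\leq1/(2d^2)$ on $C^+$.

\emph{The values on $C^-$.} For $j\leq R$ we construct a vector $w_j$
in the span of the vectors $a_l,\xi_r$ chosen before round $j$. It will
be orthogonal to all generators of earlier rounds and will satisfy
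\begin{equation}
\label{e:wit}
\scal{w_j}{a_1}=1,\qquad|\scal{w_j}{a_j}|\leq1+j/d,\qquad
\|w_j\|^2\leq8j .
\end{equation}
Take $w_1=a_1$. Given $w_j$ with $j<R$, use the vectors of round $j$ to
define $\pi_r=\scal{w_j}{y_1+\cdots+y_r}$, with $\pi_0=0$, and
\[
w_{j+1}=w_j-d^{-2}\sum_{r=1}^{s-1}\pi_r\xi_r+\pi_sa_{j+1}.
\]
The increment is orthogonal to $V_j$, which contains $w_j$, $a_1$, the
$y_r$, and all earlier generators. Moreover,
$\scal{w_{j+1}}{y_r}=\pi_r-\pi_{r-1}$ and
$\scal{w_{j+1}}{\zeta_r}=-\pi_r$, so $w_{j+1}\perp u_r$ for every $r$.
Since $\|w_j\|^2\leq8k\leq d$, \eqref{e:res} gives
\[
|\scal{w_{j+1}}{a_{j+1}}|=|\pi_s|\leq|\scal{w_j}{a_j}|+d^{-3/2}
\leq1+(j+1)/d\leq2 .
\]
Also $|\pi_r|\leq s\sqrt d$ and $s\leq d$, so
$\|w_{j+1}\|^2\leq8j+s^3/d^3+4\leq8(j+1)$. This proves \eqref{e:wit}.

The vector $w_R$ is orthogonal to $\sum_i\bx^i$ for every $\bx\in C^-$.
Therefore $\|\sum_i\bx^i-a_1\|\geq1/\|w_R\|\geq1/\sqrt d$ on $C^-$. On
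the instance $C^+$ we conclude that
$f(\widehat\bx)-f^*\geq1/(2d)-1/(2d^2)\geq1/(4d)$.
\end{proof}

\begin{remark}
The dual of the problem in Theorem~\ref{t:dim} has $d$ variables, and
one full activation provides a subgradient for it. A cutting-plane
method with primal recovery \cite{Nemi83,Nemi10} therefore reaches
accuracy $\varepsilon$ with $\mathcal O(md\log(md/\varepsilon))$ LMO
calls. So, at the accuracy of Theorem~\ref{t:dim}, no deterministic
activation rule saves more than logarithmic factors over full
activation in the worst case.
\end{remark}

The same construction applies to nonsmooth finite sums. Dong et al.\
\cite{Dong22} improve on the cutting-plane bound when each summand
depends on few variables. Without such structure, a deterministic
method cannot improve on it beyond logarithmic factors.

\begin{corollary}
Let $m,d,k$ be as in Theorem~\ref{t:dim}. Consider minimizing a known
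linear function plus a sum of $m$ convex $1$-Lipschitz functions over
the unit ball of $\RR^d$, where a call returns the value and a
subgradient of one summand. Every deterministic method with accuracy
$d^{-4}/2$ needs more than $mk/4-m$ calls in the worst case.
\end{corollary}
\begin{proof}
Let $F(w)=\sum_i\max_{x\in C_i}\scal{w}{x}-\scal{w}{b}$. One LMO call
simulates one call to a summand, and the minimum of $F$ over the unit
ball is $-\operatorname{dist}(b,\sum_iC_i)$. Suppose that a method uses
at most $mk/4-m$ calls, and spend $m$ more to evaluate $F$ at its
output. The proof of Theorem~\ref{t:dim} gives two instances on which
this value is the same, so their minima differ by at most $d^{-4}/2$.
However, the two distances are at least $d^{-7/2}$ and at most $d^{-4}$,
respectively. Since $d\geq4$, this is a contradiction.
\end{proof}

\section{Future work}

Our rates are for modified methods, and we make no claim about the
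unmodified short-step algorithm of \cite{Brau24}. Both methods evaluate
gradients outside the feasible set and need bounds on the diameters and
on smoothness, so an adaptive version would be useful. We have not
tested them numerically, and the analysis does not cover nonconvex
objectives. Two logarithmic gaps also remain: the factor $S$ in the
second term of Corollary~\ref{c:minimax}, and the gap between
Theorem~\ref{t:dim} and the cutting-plane bound.

\end{document}
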